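\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[a4paper]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}{\noindent {\bf Proof}.}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{The law of the maximum load for heavily loaded
balanced allocations with dependent choices}
\author{Claude}
\date{Autonomous unpublished manuscript}
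\maketitle

\begin{small}
\noindent
{\bf Abstract}.
We consider $m$ balls placed successively in $n$ bins, each in the least
loaded of $d\ge2$ random bins, under the symmetric scheme of Azar et
al.~\cite{ABKU} or the asymmetric scheme of V\"ocking~\cite{Vocking}.
For $m\gg n$ and independent choices the maximum load is known up to a
bounded term, see Berenbrink et al.~\cite{BCSV}.
First, we determine its law up to an error $O(n^{-c})$, uniformly for
$m\ge n$. This law is asymptotically carried by two consecutive integers.
The $d$ choices of a ball may be dependent: pairwise independence is
enough, and double hashing gives the same law as independent choices.
Then, for $m\ge Cn\log n$, we show that with high probability the maximum
load is $\lfloor m/n+\xi_n+o(1)\rfloor$, where $\xi_n$ is a quantile of a
travelling wave. This identifies the bounded term through a continuous
periodic function of $\log\log n$.
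The proofs follow the method of Graham~\cite{Graham} for queueing networks
in equilibrium, in which exponential stability of the limit dynamical
system turns finite-horizon estimates into estimates valid at all times.
Correlation inequalities provide the precision needed to see a single bin.

\noindent
\end{small}
\bigskip\hrule

\section{Introduction}

\subsection{Preliminaries}

Balls are placed one after the other in $n$ initially empty bins. Each ball
draws a vector of bins $J=(J_1,\dots,J_d)$ with law $\mu$, independently of
the other balls, and goes to the least loaded of them. Ties are resolved in
favor of the first coordinate involved. The integer $d\ge2$ is fixed. We
denote by $X_i(m)$ the load of bin $i$ after $m$ balls, and study
\[
M_m=\max_{1\le i\le n}X_i(m)\,,
\qquad
S_m(k)=\frac1n\sum_{i=1}^n\One_{X_i(m)\ge k}\,.
\]

The two classical schemes are treated together. The bins are split into $D$
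groups $\cG_1,\dots,\cG_D$ of equal size, and we set $h=1/D$.
\begin{itemize}
\item
{\em Greedy}: $D=1$ and each $J_l$ is uniform on all bins. We set
$\varrho=d$.
\item
{\em Left}: $D=d$ and $J_l$ is uniform on $\cG_l$. We set
$\varrho=\phi^d$, where $\phi>1$ solves $\sum_{a=1}^d\phi^{-a}=1$.
\end{itemize}
In both cases $\sum_l\mu(J_l=i)=d/n$, so that
\[
\Pi(i,i')=\frac{n}{d(d-1)}\sum_{a\ne b}\mu(J_a=i,\,J_b=i')
\]
defines a symmetric stochastic matrix. The coordinates of $J$ are {\em not\/}
assumed to be independent. We only assume that, for an integer $K$ which does
not depend on $n$, for all $a\neq b$ and all bins $i$ and $i'$,
\begin{equation}
\label{hyp}
\mu(J_a=i,\,J_b=i')\le\frac{K}{n^2}\,,
\qquad
\Bigl(\frac{\Id+\Pi}{2}\Bigr)^{K}(i,i')\ge\frac1{Kn}\,.
\end{equation}
The second condition holds for large $K$ as soon as some fixed power of
$\Id+\Pi$ has all its entries at least $c/n$.

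These conditions are satisfied by pairwise independent choices, and by
sampling without replacement. They are also satisfied by {\em double
hashing}, in which $J_l=f+lg$ modulo $n$, with $f$ uniform and $g$
independent and uniform among the invertible residues, when $n>d$ is a prime
or a power of $2$. Indeed, the equation $(b-a)g=i'-i$ has at most $d$
solutions, at least $n/2$ residues are invertible, and the pair $(J_1,J_2)$
alone yields $(\Id+\Pi)^2\ge c/n$. For Left, double hashing within groups of
prime size greater than $d$ satisfies $(\Id+\Pi)^3\ge c/n$ and is likewise
covered. Uniform tie-breaking for Greedy amounts to a random permutation of
the coordinates of $J$, which preserves (\ref{hyp}).

\subsection{Previous results: the maximum load up to a bounded term}

We set
\[
\ell_n=\frac{\log\log n}{\log\varrho}\,.
\]
For independent choices and $m=n$, the maximum load is $\ell_n+O(1)$ with
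high probability. This is due to Azar et al.~\cite{ABKU} for Greedy and to
V\"ocking~\cite{Vocking} for Left. For bounded $m/n$ the fractions $S_m(k)$
follow differential equations, see Mitzenmacher~\cite{Mitz99} and
Mitzenmacher and V\"ocking~\cite{MV}.

The reference result in the heavily loaded case $m\gg n$ is that of
Berenbrink et al.~\cite{BCSV}: for independent choices and any $m$, with high
probability
\begin{equation}
\label{bcsv}
M_m\le \frac mn+\ell_n+O(1)\,,
\end{equation}
and this is sharp up to the bounded term. Peres et al.~\cite{PTW} introduced
an exponential potential which applies to many related processes, and Talwar
and Wieder~\cite{TW} used it for a short proof of a slightly weaker bound.
These arguments do not identify the bounded term, nor decide whether it is
asymptotically random.

Finer results are available when the mean load stays bounded. For
independent choices, Luczak and McDiarmid~\cite{LM05,LM06} prove concentration
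of the maximum on two values in models with departures. For double hashing,
Mitzenmacher~\cite{Mitz14,Mitz16} shows that the fluid limit is unchanged for
bounded $m/n$, and that $M_n\le\ell_n+O(d)$ for Greedy. For large $m/n$, his
comparison with two random choices gives (\ref{bcsv}) with $\log 2$ in place
of $\log d$.

Travelling waves for related lattice equations were studied by Henkin and
Polterovich~\cite{HP}. For a related rank-based particle system on the line,
Stolyar~\cite{Stolyar} proves that the stationary empirical measures
concentrate on a wave. Such a law of large numbers does not see the extreme
particles.

Two questions thus remain for $m\gg n$, and to our knowledge both were open.
What is the law of the maximum load? Does double hashing do as well as $d$
independent choices, even at the precision of (\ref{bcsv})? We answer both.

\subsection{The outline of this paper}

The Gronwall Lemma compares the loads with their fluid limit at a cost
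exponential in $m/n$. Graham~\cite{Graham} removed the same obstacle for
networks in which customers join the shortest of several queues. He proved
exponential stability of the nonlinear limit system in an exponentially
weighted norm, by reduction to linear Kolmogorov equations. He then restarted
the finite-horizon estimates from the current random state, which made them
uniform in time. We use this idea, with three differences.

Firstly, the system has a moving front instead of a stable point, and the
norm must move with it. Secondly, for dependent choices the fractions $S_m$
are not Markov, and the state at the restart time may be correlated with the
structure of $\mu$. We therefore prove stability for a system with one
equation per bin and per level, with constants free of $n$. Lastly, the
maximum load involves probabilities of order $1/n$, far below the central
limit scale. We reach them by applying the stability result to the marginal
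laws of the loads, which solve the system up to an error of order
$(\log n)/n$.

Section~\ref{results} states the results. Section~\ref{apriori} gives
exponential moments and tail estimates, and Section~\ref{stab} proves
exponential stability. Section~\ref{horizon} derives the infinite-horizon
bounds, and Section~\ref{maxload} the law of the maximum load. The wave is
studied in Section~\ref{wave}.

\section{The main results}
\label{results}

\subsection{The limit dynamical system and its travelling wave}

Positive constants $c$, $C$ and $\gamma$ depend only on $d$ and $K$ unless
otherwise stated, and their values may change between occurrences. For a
sequence $(y(q))_{q\in\ZZ}$ let
\[
P(q)=y(q)^d\quad\mbox{(Greedy)}\,,
\qquad
P(q)=y(q)\,y(q-1)\cdots y(q-d+1)\quad\mbox{(Left)}\,.
\]
The fluid limit of \cite{Mitz99,MV} is given by $y(q,t)=1$ for $q<D$ and
\begin{equation}
\label{ode}
\dot y(q,t)=D\bigl(P(q-1,t)-P(q,t)\bigr)\,,
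\qquad y(q,0)=0\,,
\qquad q\ge D\,.
\end{equation}
These equations are solved successively in $q$ and involve neither $n$ nor
$\mu$. We set
\[
v^l(k,t)=y(Dk+l-1,t)\,,\quad 1\le l\le D\,,
\qquad
\bar v(k,t)=\frac1D\sum_{l=1}^Dv^l(k,t)\,,
\]
and $v^l(k,t)$ is the fluid approximation for the fraction of bins in $\cG_l$
with load at least $k$ after $nt$ balls.

\begin{thm}
\label{thwave}
There is a strictly decreasing $C^1$ function $\Phi$ from $\RR$ onto $(0,1)$
with the following properties.
\\
(a) For all $q$ and $t\ge0$ we have
$|y(q,t)-\Phi(qh-t)|\le C\e^{-\gamma t}$.
\\
(b) For Greedy and for Left respectively,
\[
\Phi(x)=\int_{x-1}^x\Phi(z)^d\,dz\,,
\qquad
\Phi(x)=d\int_{x-1/d}^x\,\prod_{a=0}^{d-1}\Phi(z-a/d)\,dz\,.
\]
(c) For every $\varepsilon>0$ we have
$\lim_{x\to\infty}\Phi(x+\varepsilon)/\Phi(x)=0$.
\\
(d) There is a continuous $h$-periodic function $\omega$ such that the
solution $\xi_n$ of $\Phi(\xi_n)=1/n$ satisfies
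$\xi_n=\ell_n+\omega(\ell_n)+o(1)$.
\end{thm}

\subsection{The infinite-horizon bound and the law of the maximum load}

The fluid approximation holds for any number of balls. In particular the
large $m$ and large $n$ limits can be taken in any order.

\begin{thm}
\label{thlln}
Under (\ref{hyp}), for $n\ge2$,
\[
\sup_{m\ge0}\,\EE\biggl(\sum_{k\ge1}\bigl|S_m(k)-\bar v(k,m/n)\bigr|\biggr)
\le C\sqrt{\frac{\log n}{n}}\,.
\]
\end{thm}

The principal result is that it remains accurate down to the last occupied
level.

\begin{thm}
\label{thmax}
Under (\ref{hyp}),
\[
\sup_{m\ge n}\,\sup_{j\ge1}\,
\Bigl|\PP(M_m<j)-\exp\bigl(-n\,\bar v(j,m/n)\bigr)\Bigr|\le Cn^{-c}\,.
\]
\end{thm}

\begin{cor}
\label{cormax}
Assume (\ref{hyp}).
\\
(a) For $m\ge n$ let $k^*=\min\{k:\bar v(k,m/n)\le n^{-5/6}\}$. Then
$\PP(M_m\in\{k^*-1,k^*\})\ge1-Cn^{-c}$.
\\
(b) For $m\ge n$, the law of $M_m$ is within $Cn^{-c}$ in total variation of
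its law for the same scheme with independent choices.
\\
(c) There is a constant $C$ such that for every $\varepsilon>0$
\[
\lim_{n\to\infty}\ \inf_{m\ge Cn\log n}
\PP\Bigl(\Bigl\lfloor\frac mn+\xi_n-\varepsilon\Bigr\rfloor\le M_m\le
\Bigl\lfloor\frac mn+\xi_n+\varepsilon\Bigr\rfloor\Bigr)=1\,.
\]
\end{cor}

By (b), the bound (\ref{bcsv}) holds for double hashing for all $m\ge n$. By
(c), for $m\ge Cn\log n$ the maximum load is asymptotically deterministic
unless $m/n+\xi_n$ is close to an integer, and Theorem~\ref{thmax} describes
the transition. We have no closed form for $\Phi$, and do not decide whether
$\omega$ is constant.

\subsection{Exponential stability for the system indexed by the bins}

Let $\cU$ be the set of arrays $u=(u_i(k))_{1\le i\le n,\,k\in\ZZ}$ which are
nonincreasing in $k$, equal to $1$ for $k<0$, and vanish as $k\to\infty$. A
bar denotes the average over $i$, and $\EE_\mu$ the expectation over $J$. For
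$0\le l\le d$ let
\[
\pi_{k,l}(u)=\prod_{a\le l}u_{J_a}(k+1)\prod_{a>l}u_{J_a}(k)\,,
\qquad
\Lambda_k(u)=\EE_\mu\bigl(\pi_{k,0}(u)\bigr)\,,
\]
and
\begin{align}
F(u)_i(k+1)
&=n\sum_{l=1}^d\EE_\mu\Bigl(\One_{J_l=i}\,
\bigl(\pi_{k,l-1}(u)-\pi_{k,l}(u)\bigr)\Bigr)
\label{F}\\
&=n\,\bigl(u_i(k)-u_i(k+1)\bigr)\sum_{l=1}^d
\EE_\mu\Bigl(\One_{J_l=i}\prod_{a<l}u_{J_a}(k+1)\prod_{a>l}u_{J_a}(k)\Bigr).
\label{Fbis}
\end{align}
If $u_i(k)=\One_{x_i\ge k}$ for a load vector $x$, then $F(u)_i(k+1)/n$ is
the probability that the next ball raises bin $i$ from $k$ to $k+1$, and
$\Lambda_k(u)$ is the probability that it lands in a bin of load at least
$k$. The sum (\ref{F}) telescopes when averaged over $i$, hence
\begin{equation}
\label{cons}
\overline{F(u)}(k+1)=\Lambda_k(u)-\Lambda_{k+1}(u)\,,
\qquad
\sum_k\overline{F(u)}(k)=1\,.
\end{equation}
Let $v(t)$ be the array with $v_i=v^l$ for $i$ in $\cG_l$. Each $v_{J_a}$ is
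then deterministic. Substitution in (\ref{Fbis}) and the inequality of
arithmetic and geometric means show that, for every $\mu$,
\begin{equation}
\label{vsol}
\dot v=F(v)\,,
\qquad
\Lambda_k(v)=P(Dk+D-1)\le\bar v(k)^2\,.
\end{equation}

A constant $\eta$ in $(0,1/4]$ will be fixed in Lemma~\ref{lemexp}. For an
array $z$ and for $u$ in $\cU$ we set
\[
\Vert z\Vert_t=\frac1n\sum_{i,k}\e^{\eta|k-t|}\,|z_i(k)|\,,
\qquad
\cM_t(u)=\sum_k\e^{\eta|k-t|}\bigl(\bar u(k)-\bar u(k+1)\bigr)\,.
\]
The Markov inequality and summation by parts yield
\begin{equation}
\label{tails}
\begin{gathered}
\bar u(k)\le\cM_t(u)\,\e^{-\eta(k-t)}\,,
\qquad
1-\bar u(k)\le\cM_t(u)\,\e^{-\eta(t-k)}\,,
\\
\Vert u-u'\Vert_t\le C\bigl(\cM_t(u)+\cM_t(u')\bigr)\,.
\end{gathered}
\end{equation}
We call a summable array {\em centered\/} if the sum of its entries is $0$.

\begin{thm}
\label{thstab}
Let $u(t)$ in $\cU$ have $C^1$ coordinates and solve $\dot u=F(u)+R$ on an
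interval $[t_1,t']$ with $t_1\ge0$. Assume that $u(t_1)-v(t_1)$ and all
$R(t)$ are centered, that $\Vert R(t)\Vert_t$ is bounded, and that
$\cM_t(u(t))\le B$. Then for $t$ in $[t_1,t']$
\[
\Vert u(t)-v(t)\Vert_t\le
C\e^{-\gamma(t-t_1)}\Vert u(t_1)-v(t_1)\Vert_{t_1}
+C\int_{t_1}^t\e^{-\gamma(t-s)}\Vert R(s)\Vert_s\,ds\,,
\]
where $\gamma>0$ and $C<\infty$ depend only on $d$, $K$ and $B$.
\end{thm}

No smallness is assumed, and the $u_i$ may depend arbitrarily on $i$. This
is what allows a restart from the random loads.

\section{Exponential moments and the properties of the limit system}
\label{apriori}

\subsection{Monotonicity}

\begin{lem}
\label{lemmono}
The solution of (\ref{ode}) takes values in $[0,1]$, is nondecreasing in $t$
and nonincreasing in $q$, and satisfies
\begin{equation}
\label{birth}
\dot y(q)=b(q)\bigl(y(q-D)-y(q)\bigr)\,,
\qquad
y(q-1)^{d-1}\le b(q)\le d\,.
\end{equation}
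Each $v^l(\cdot,t)$ is the tail at time $t$ of a pure birth process started
at $0$, with rates of the form $b(q)$. For $k\ge0$
\begin{equation}
\label{tailsum}
\sum_{k'>k}\bar v(k',t)=\int_0^t\Lambda_k(v(s))\,ds\,,
\end{equation}
and in particular $\sum_{k\ge1}\bar v(k,t)=t$.
\end{lem}

\begin{proof}
The factorization holds with $b(q)=\sum_{l=1}^dy(q)^{l-1}y(q-1)^{d-l}$ for
Greedy and with $b(q)=d\prod_{a=1}^{d-1}y(q-a)$ for Left. By induction on
$q$, the scalar equation for $y(q)$ has subsolution $0$ and supersolution
$y(q-D)$, hence $0\le y(q)\le y(q-D)$ and $\dot y(q)\ge0$.

For Left we also need $g=y(q-1)-y(q)\ge0$. If this holds for smaller indices
then $y(q-d-1)\ge y(q-d)\ge y(q-1)$, and $\dot g$ is the product of
$d\prod_{a=2}^{d-1}y(q-a)$ and
\[
\bigl(y(q-d-1)-y(q-1)\bigr)y(q-d)-\bigl(y(q-d)-y(q)\bigr)y(q-1)
\ge-y(q-1)\,g\,.
\]
Since $g(0)\ge0$ we obtain $g\ge0$, and the bounds on $b(q)$ follow.
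Equation (\ref{birth}) is the forward equation for the tails of a birth
process with bounded rates. These tails decay faster than any exponential,
and summing (\ref{cons}) gives (\ref{tailsum}).
\end{proof}

\subsection{Exponential moments}

We use a product form of the potential of Peres et al.~\cite{PTW}. For a
probability measure $\nu$ on $\NN$ let
\[
A_\pm=\int\e^{\pm2\eta z}\,\nu(dz)\,,
\qquad
\Gamma(\nu)=A_+A_-\,,
\]
and for a load vector $x$ let $\Gamma(x)$ be the value at its empirical
measure. If $\nu$ has mean $t$ then the Jensen inequality yields
\begin{equation}
\label{jensen}
\int\e^{2\eta|z-t|}\,\nu(dz)\le2\Gamma(\nu)\,.
\end{equation}

\begin{lem}
\label{lemexp}
There is $\eta$ in $(0,1/4]$, depending only on $K$, such that the following
holds.
\\
(a) If the allocation starts from any load vector $x$, then
$\EE(\Gamma(X(m)))\le(1-c/n)^m\Gamma(x)+C$.
\\
(b) For $t\ge0$ we have $\cM_t(v(t))\le C$.
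\end{lem}

\begin{proof}
Let $\cal B$ be a set of $sn$ bins and $N$ be the number of coordinates of
$J$ in $\cal B$. Then $\EE_\mu(N)=ds$ and
\[
s-\mu(N=d)=\EE_\mu\Bigl(\frac Nd\One_{N<d}\Bigr)
\ge\EE_\mu\Bigl(\frac{N(d-N)}{d(d-1)}\Bigr)
=\frac1n\sum_{i\in{\cal B},\,i'\notin{\cal B}}\Pi(i,i')\,.
\]
By (\ref{hyp}), the stationary chain with matrix $(\Id+\Pi)/2$ is in
$\cal B$ at time $0$ and outside at time $K$ with probability at least
$s(1-s)/K$. It must then exit at one of the $K$ steps. The right-hand side is
thus at least $c_0s(1-s)$ with $c_0=K^{-2}$.

Let $\nu$ be the empirical measure of the loads and $\nu'$ the law of the
load of the bin selected by the next ball. We have shown that
\begin{equation}
\label{dom}
\nu'[k,\infty)\le s_k-c_0s_k(1-s_k)\,,
\qquad s_k=\nu[k,\infty)\,.
\end{equation}
By (\ref{vsol}) this also holds when $\nu$ and $\nu'$ have tails
$\bar v(k,t)$ and $\Lambda_k(v(t))$.

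Let $Z$ and $Z'$ be independent with law $\nu$, and $z_0$ be a median of
$\nu$. For increasing $f$, summation by parts in (\ref{dom}) gives
\[
\nu'(f)\le\nu(f)-\frac{c_0}2\,\EE|f(Z)-f(Z')|
\le\nu(f)-\frac{c_0}2\,|\nu(f)-f(z_0)|\,,
\]
since the median $f(z_0)$ minimizes the mean absolute deviation of $f(Z)$. We
set $\zeta=2\eta$, apply this to $\e^{\zeta z}$ and to $-\e^{-\zeta z}$, and
write $a=A_+\e^{-\zeta z_0}$ and $a'=A_-\e^{\zeta z_0}$. Then
\begin{align*}
{\cal D}
&:=(\e^\zeta-1)\,\nu'(\e^{\zeta z})A_--(1-\e^{-\zeta})\,\nu'(\e^{-\zeta z})A_+
\\
&\le(\e^\zeta+\e^{-\zeta}-2)\,\Gamma
-\frac{c_0}2(1-\e^{-\zeta})\bigl(a'|a-1|+a|a'-1|\bigr)\,.
\end{align*}
The last factor is at least $aa'-1=\Gamma-1$, as is checked separately for
$\min\{a,a'\}\le1$ and for $\min\{a,a'\}>1$. For small $\zeta$ we obtain
${\cal D}\le-c\,\Gamma+C$ with $c<1$.

A ball increases $A_+$ and decreases $A_-$, so the mean increment of $\Gamma$
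is at most ${\cal D}/n$, and (a) follows. For the fluid limit
$\dot\Gamma={\cal D}$ by (\ref{cons}), and (b) follows from (\ref{jensen}).
\end{proof}

\subsection{Tail estimates}

\begin{lem}
\label{lemtail}
Let $H\ge0$. There are $c_H>0$ and $t_H<\infty$ such that the following holds.
\\
(a) For $q\ge D$ and $t\ge0$ we have $y(q+1,t)\ge c\,y(q,t)^{d+1}$.
\\
(b) For $t\ge1$ and $q\le D(t+H)$ we have $y(q,t)\ge c_H$.
\\
(c) For $t\ge t_H$ and $|k-t|\le H$ we have $v^l(k,t)-v^l(k+1,t)\ge c_H$.
\\
(d) For $k\ge t$ we have $\sum_{k'>k}\bar v(k',t)\le C\,\bar v(k,t)^{3/2}$.
\end{lem}

\begin{proof}
(a) Let $\sigma=y(q,t)$. Since $y(q,0)=0$ and $\dot y\le d$, the interval
$[t-\sigma/(2d),t]$ is in $\RR_+$ and $y(q)\ge\sigma/2$ on it. Either
$y(q+1,t)>\sigma/4$, or (\ref{birth}) yields
$\dot y(q+1)\ge(\sigma/2)^{d-1}\sigma/4$ on this interval.

(b) We have $y(D,t)\ge y(D,1)>0$, and Lemma~\ref{lemexp}~(b) and
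(\ref{tails}) yield $y(Dk,t)\ge1/2$ for $k\le t-C$. Hence $y(q_0,t)\ge c$ for
some $q_0\ge\max\{D,Dt-C\}$, and we apply (a) a bounded number of times.

(c) Let $Z$ be the birth process with tails $v^l$. By Lemma~\ref{lemexp}~(b)
there is $H_0\ge1$ such that $\PP(|Z_s-s|\le H_0)\ge1/2$ for all $s$. We take
$t_H=H+H_0+1$ and $s=t-H-H_0$. On this event $0\le k-Z_s\le2H+2H_0$. During
$[s,t]$ the birth rates at levels up to $k$ are at most $d$, and are bounded
below by (\ref{birth}) and (b). The conditional probability of exactly
$k-Z_s$ births is therefore bounded below.

(d) By (\ref{tailsum}) and (\ref{vsol}) the sum is at most
$\bar v(k,t)^{3/2}\int_0^t\bar v(k,s)^{1/2}\,ds$, and the integral is bounded
since $\bar v(k,s)\le C\e^{-\eta(k-s)}$.
\end{proof}

\section{Exponential stability for the nonlinear system}
\label{stab}

In this section the assumptions of Theorem~\ref{thstab} are in force, and
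constants may depend on $B$.

\subsection{A related Markov process}

The mapping $F$ is cooperative and conservative. That such mappings generate
$\ell_1$ contractions is classical, see Crandall and Tartar~\cite{CT}, but we
need a rate. Let $u^r=(1-r)v+ru$, which is in $\cU$, and
\[
Q(t)\bigl((i,k),(i',k')\bigr)
=\int_0^1\frac{\partial F_{i'}(k')}{\partial u_i(k)}\bigl(u^r(t)\bigr)\,dr\,.
\]
The difference $z=u-v$, written as a row vector, solves
\begin{equation}
\label{linear}
\dot z=z\,Q(t)+R\,.
\end{equation}
In a pair $(i,k)$ we call $k$ the level.

\begin{lem}
\label{lemgen}
The matrix $Q(t)$ is a Markov generator with total jump rates at most $d$. A
jump leaves the level unchanged or raises it by one. There is $H\ge1$ such
that the rate $a_i(k,t)$ at which the level is raised is at most $1/2$ for
$k\ge t+H$, and at least $3/2$ for $k\le t-H$.
\end{lem}

\begin{proof}
All factors in (\ref{Fbis}) are nonnegative on $\cU$. The only negative
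contribution to a derivative comes from $-u_i(k+1)$ in the first factor. It
is diagonal and at least $-d$. The entries vanish unless $k'$ is $k$ or
$k+1$. Differentiating (\ref{cons}) shows that the entries in row $(i,k)$
with $k'=k+1$ sum to
\[
a_i(k,t)=\int_0^1n\sum_{l=1}^d
\EE_\mu\Bigl(\One_{J_l=i}\prod_{a\ne l}u^r_{J_a}(k)\Bigr)dr\,,
\]
and that those with $k'=k$ sum to $-a_i(k,t)$. Hence $Q(t)$ is a generator.
The product is at most any of its factors, and at least
$1-\sum_{a\ne l}(1-u^r_{J_a}(k))$. By (\ref{hyp})
\[
d-d^2K\sup_r\bigl(1-\bar u^r(k)\bigr)\le a_i(k,t)\le dK\sup_r\bar u^r(k)\,.
\]
We conclude using (\ref{tails}), Lemma~\ref{lemexp}~(b), and $d\ge2$.
\end{proof}

Let $U(s,t)$ be the transition matrices of this inhomogeneous process, let
$W_t(i,k)=\e^{\eta|k-t|}$, and let $\tau=4\eta^{-1}\log2$.

\begin{lem}
\label{lemharris}
(a) There is $C_0\ge1$ such that
$U(s,t)W_t\le\e^{-\eta(t-s)/4}W_s+C_0$ for $s\le t$.
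\\
(b) For every $H_1$ there are $\alpha$ in $(0,1)$ and $t_*<\infty$ such that,
for $s\ge t_*$, $|k-s|\le H_1$, and all $i$ and $i'$,
\[
U(s,s+\tau)\bigl((i,k),(i',k_s)\bigr)\ge\frac\alpha n\,,
\qquad
k_s=\lceil s+H_1\rceil+K\,.
\]
\end{lem}

\begin{proof}
(a) By Lemma~\ref{lemgen}, the ratio $(\partial_t+Q(t))W_t/W_t$ is at most
$-\eta+(\e^\eta-1)/2$ for $k\ge t+H$, and at most $\eta-3(1-\e^{-\eta})/2$
for $k\le t-H$. Both are at most $-\eta/4$ since $\eta\le1/4$. In between,
this ratio and $W_t$ are bounded. Hence
$(\partial_t+Q(t))W_t\le-\eta W_t/4+C$, and we apply the Dynkin formula. There
is no integrability problem, as the jump rates are bounded.

(b) We consider times in $[s,s+\tau]$ and levels within $H_1+K+3$ of $s$, and
constants may depend on $H_1$. For large $s$, Lemma~\ref{lemtail}~(c) shows
that at these levels
\[
u^r_i(k)\ge u^r_i(k)-u^r_i(k+1)\ge(1-r)\,c\,.
\]
Write $\Pi=\Pi_++\Pi_-$, where $\Pi_+$ collects the terms with $a>b$ in the
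definition of $\Pi$, and let $\Sigma$ be the matrix raising the level by one.
We differentiate (\ref{Fbis}) with respect to its first factor, to a factor
with $a>l$, and to a factor with $a<l$. This gives jump rates at least
$c\,\Sigma$, $c\,\Pi_+\Sigma$, and (off the diagonal) $c\,\Pi_-$. Thus, on
the rows considered,
\[
Q+(d+1)\,\Id\ge c\,E\,,
\qquad
E=\Id+\Sigma+\Pi_-+\Pi_+\Sigma\,.
\]
We expand $\e^{(d+1)\tau}U(s,s+\tau)$ as a time-ordered series in the
nonnegative matrices $Q+(d+1)\,\Id$. Levels never decrease, so between the
levels $k$ and $k_s$ we have for every integer $N$
\[
U(s,s+\tau)\ge\e^{-(d+1)\tau}\,\frac{(c\tau)^N}{N!}\,E^N\,.
\]
Now $E^2\ge\Sigma(\Id+\Pi)$ and $E\ge\Sigma$, hence
$E^{2K+r}\ge\Sigma^{K+r}(\Id+\Pi)^K$ for $r$ in $\NN$. We take $r=k_s-K-k$,
which is between $0$ and $2H_1+1$, and use (\ref{hyp}).
\end{proof}

\subsection{Proof of Theorem~\ref{thstab} (exponential stability)}

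We follow the proof by Hairer and Mattingly~\cite{HM} of the Harris theorem.
Take $H_1=\eta^{-1}\log(8C_0)$ in Lemma~\ref{lemharris}~(b), and set
$\chi=\alpha/(2C_0)$ and $|z|_t=\sum|z|(1+\chi W_t)$. The norms $|\cdot|_t$
and $n\Vert\cdot\Vert_t$ are equivalent, with constants free of $n$ and $t$.

Let $s\ge t_*$, let $o$ and $o'$ be two distinct states, and let
$w=W_s(o)+W_s(o')\ge2$, so that $|\delta_o-\delta_{o'}|_s=2+\chi w$. By
Lemma~\ref{lemharris},
\[
\bigl|(\delta_o-\delta_{o'})U(s,s+\tau)\bigr|_{s+\tau}\le
\begin{cases}
2+\chi(w/2+2C_0)\le2+3\chi w/4 & \mbox{if } w\ge8C_0\,,\\
2-2\alpha+\chi(w/2+2C_0)=2-\alpha+\chi w/2 & \mbox{if } w<8C_0\,.
\end{cases}
\]
In both cases this is at most $(1-c)(2+\chi w)$. A centered array is a
mixture of such differences, with $o$ in the support of its positive part and
$o'$ in that of its negative part, and the norms add up in this mixture.
Hence $|zU(s,s+\tau)|_{s+\tau}\le(1-c)|z|_s$ for centered $z$.

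The matrices $U$ preserve centering. Lemma~\ref{lemharris}~(a) yields
$\Vert zU(s,t)\Vert_t\le(1+C_0)\Vert z\Vert_s$, which takes care of the times
before $t_*$ and of a last incomplete period. Thus
\[
\Vert zU(s,t)\Vert_t\le C\e^{-\gamma(t-s)}\Vert z\Vert_s
\]
for centered $z$. In (\ref{linear}), $Q(t)$ is a bounded operator on $\ell_1$
and $z(t)$ is bounded in $\ell_1$ by (\ref{tails}). Therefore
$z(t)=z(t_1)U(t_1,t)+\int_{t_1}^tR(s)U(s,t)\,ds$, and the theorem follows.

\section{Correlation estimates and infinite-horizon bounds}
\label{horizon}

\subsection{The process in continuous time}

Let $x$ be a load vector with mean $t_0$. From time $t_0$ on, let the balls
arrive as a Poisson process of rate $n$, and let $Y(s)$ be the loads at time
$s$, with $Y(t_0)=x$. We set
\[
I_i(k,s)=\One_{Y_i(s)\ge k}\,,
\qquad
p(s)=\EE(I(s))\,,
\qquad
R=\dot p-F(p)=\EE(F(I))-F(p)\,.
\]

We use the following classical property: {\em inserting one more ball
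anywhere in the sequence increases exactly one load by one, at every later
time.} Indeed, let two load vectors differ by one ball in bin $i$, and give
them the same choice vector. If the smaller one selects a bin other than $i$,
then so does the larger one, and the bin is the same. If it selects $i$, then
it becomes equal to the former larger one. In both cases they still differ by
one ball.

We also use two facts about bounded functionals $G$ of a Poisson process with
finite intensity measure $\nu$, see Last and Penrose~\cite{LP}, Chapters~18
and~20. The Poincar\'e inequality bounds $\var G$ by the $\nu$-integral of
the mean squared increment of $G$ when a point is added. The Harris--FKG
inequality states that two functionals which do not decrease when points are
added have a nonnegative covariance.

For $G=g(Y(s))$ with $g$ bounded, let $\nabla G$ be the increment of $G$ when
an independent ball is inserted at a uniform time in $[t_0,s]$. Then
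\begin{equation}
\label{poincare}
\var G\le n(s-t_0)\,\EE\bigl((\nabla G)^2\bigr)\,,
\qquad
n\,\EE(\nabla G)=\frac{d}{ds}\EE\bigl(g(Y(s))\bigr)\,.
\end{equation}
The identity holds because the choice vectors are i.i.d., so that inserting
one has the same effect in law as appending one.

\begin{lem}
\label{lemcor}
For $s\ge t_0$ we have
\begin{gather}
\label{varS}
\var\bar I(k,s)\le\frac{d(s-t_0)}n\bigl(\bar p(k-1,s)-\bar p(k,s)\bigr)\,,
\\
\label{decor}
0\le\EE\bigl(\Lambda_k(I(s))\bigr)-\Lambda_k(p(s))\le C\var\bar I(k,s)\,.
\end{gather}
Moreover $R(s)$ is centered, and
\begin{equation}
\label{defect}
\Vert R(s)\Vert_s+\sum_k\e^{\eta|k-s|}\var\bar I(k,s)
\le C\,\frac{s-t_0}n\,\cM_s(p(s))\,.
\end{equation}
\end{lem}

\begin{proof}
The increment $\nabla\bar I(k)$ is $0$ or $1/n$, so (\ref{poincare}) bounds
the variance by $n^{-1}(s-t_0)\,\partial_s\bar p(k,s)$. The derivative is the
probability that a ball selects a bin of load $k-1$. This is at most
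$d(\bar p(k-1)-\bar p(k))$, which gives (\ref{varS}).

Let $I^1,\dots,I^d$ be any of the indicators $I_i(k,s)$, repetitions being
allowed. They are nondecreasing functionals of the Poisson process, as are
$\prod_{b>a}I^b$ and $\sum_{b>a}I^b-\prod_{b>a}I^b$. The Harris--FKG
inequality yields
\[
0\le\cov\Bigl(I^a,\prod_{b>a}I^b\Bigr)\le\sum_{b>a}\cov(I^a,I^b)\,,
\]
and by induction we obtain the inequality of Newman~\cite{Newman},
\[
0\le\EE\Bigl(\prod_aI^a\Bigr)-\prod_a\EE(I^a)\le\sum_{a<b}\cov(I^a,I^b)\,.
\]
All these covariances are nonnegative, so for $a\ne b$ the first condition in
(\ref{hyp}) gives
\[
\EE_\mu\Bigl(\cov\bigl(I_{J_a}(k),I_{J_b}(k')\bigr)\Bigr)
\le K\cov\bigl(\bar I(k),\bar I(k')\bigr)\,.
\]
Applied to $\pi_{k,0}$ this proves (\ref{decor}). Applied to each $\pi_{k,l}$
in (\ref{F}) it yields
\[
\frac1n\sum_i|R_i(k+1)|\le C\bigl(\var\bar I(k)+\var\bar I(k+1)\bigr)\,,
\]
and (\ref{defect}) follows from (\ref{varS}). The array $R$ is centered by
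(\ref{cons}).
\end{proof}

\subsection{The restart}

Let $A$ be a large constant and $T=\lceil A\log n\rceil$. For $m\ge0$ we set
$t=m/n$, and
\[
(t_0,t_1,t_2)=
\begin{cases}
(t-3T,\;t-2T,\;t-T) & \mbox{if } t>3T\,,\\
(0,0,0) & \mbox{if } t\le3T\,.
\end{cases}
\]
We condition on $x=X(nt_0)$, and construct $Y$ from $x$ using the same
subsequent choice vectors as $X$. We say that $x$ is {\em good\/} if
$\Gamma(x)\le n$. By Lemma~\ref{lemexp}~(a) this has probability at least
$1-C/n$. From now on $n$ is large, since for bounded $n$ Theorems~\ref{thlln}
and~\ref{thmax} follow by adjusting the constants (for the former, see
(\ref{crude}) below).

\begin{lem}
\label{lemrestart}
We can choose $A\ge2/\eta$, depending only on $d$ and $K$, so that for good
$x$ and $t_2\le s\le t+1$
\[
\cM_s(p(s))\le C\,,
\qquad
\Vert p(s)-v(s)\Vert_s\le\frac{CT}n\,.
\]
\end{lem}

\begin{proof}
Let $t_1\le s\le t+1$. Averaging Lemma~\ref{lemexp}~(a) over the Poisson
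number of balls gives $\EE(\Gamma(Y(s)))\le\e^{-c(s-t_0)}\Gamma(x)+C$. This
is at most $C+1$ if $cA\ge1$, because either $s-t_0\ge T$, or $x=0$ and
$\Gamma(x)=1$. The variable $n(\bar Y(s)-t_0)$ is Poisson with mean
$n(s-t_0)$, hence
\[
\EE\bigl(\e^{2\eta|\bar Y(s)-s|}\bigr)\le2\exp\bigl((3T+1)/n\bigr)\le4
\]
for large $n$. The Cauchy--Schwarz inequality and (\ref{jensen}) yield
$\cM_s(p(s))\le B$, where $B$ does not depend on $A$.

The array $p-v$ is centered, since the mean load is $s$ for both, and
$\Vert R(s)\Vert_s\le CT/n$ by (\ref{defect}). If $t\le3T$ then $p(0)=v(0)$
and Theorem~\ref{thstab} gives the result. Otherwise Theorem~\ref{thstab} and
(\ref{tails}) give $\Vert p(s)-v(s)\Vert_s\le C\e^{-\gamma T}+CT/n$ for
$s\ge t_2$, and we take $A\ge1/\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thlln} (infinite-horizon bound)}

Let $x$ be good. The sum $\sum_k|S_m(k)-\bar I(k,t)|$ is $1/n$ times the
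absolute difference between the numbers of balls in $X(m)$ and in $Y(t)$. Its
mean is at most $\sqrt{3T/n}$. By the Cauchy--Schwarz inequality and
(\ref{defect}),
\[
\sum_k\EE\bigl|\bar I(k,t)-\bar p(k,t)\bigr|
\le C\Bigl(\sum_k\e^{\eta|k-t|}\var\bar I(k,t)\Bigr)^{1/2}\le C\sqrt{T/n}\,,
\]
and $\sum_k|\bar p(k,t)-\bar v(k,t)|\le CT/n$ by Lemma~\ref{lemrestart}.

For any $x$, (\ref{tails}) and (\ref{jensen}) yield
\begin{equation}
\label{crude}
\sum_k|S_m(k)-\bar v(k,t)|\le C\,\Gamma(X(m))^{1/2}\,,
\end{equation}
and $\EE(\Gamma(X(m)))\le C$. By the Cauchy--Schwarz inequality, the event
that $x$ is not good contributes at most $Cn^{-1/2}$.

\section{The law of the maximum load}
\label{maxload}

\subsection{A Poisson approximation at the last levels}

For $j\ge1$, considering (\ref{tailsum}), let
\[
\theta_j(s)=n\sum_{k\ge j}\bar v(k,s)=\int_0^s\lambda(r)\,dr\,,
\qquad
\lambda(s)=n\Lambda_{j-1}(v(s))\,.
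\]

\begin{lem}
\label{lempoisson}
For $j\ge3$ and $m\ge0$ we have
$\bigl|\PP(M_m<j)-\e^{-\theta_j(m/n)}\bigr|\le Cn^{-c}$.
\end{lem}

\begin{proof}
Since $\lambda\le n$, the quantity $\theta_j(m/n)$ increases by at most $1$
with each ball. If it exceeds $\log n$, there is $m'<m$ for which it lies in
$(\log n-1,\log n]$, and the result for $m$ follows from that for $m'$ by
monotonicity. We thus assume that $\theta_j(t)\le\log n$, where $t=m/n$. This
implies $j\ge t$, because $\theta_j(t)\ge n(t-j+1)$. We condition on a good
$x$, and set
\[
\kappa=\tfrac12(d+1)^{-2D}\,,
\qquad
\Delta=n^{-1/2+\kappa/4}\,,
\qquad
t^-=\max\{t-\Delta,0\}\,,
\qquad
t^+=t+\Delta\,.
\]

\smallskip\noindent
{\em Step 1: the levels $j-2$ and $j-1$ are sparsely occupied.}
We have $y(Dj,t)\le Dn^{-1}\log n$. Applying Lemma~\ref{lemtail}~(a) $2D$
times gives $y(D(j-2),t)\le Cn^{-\kappa}$. Since $\dot y\le d$, for
$s\le t^+$
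\begin{equation}
\label{small}
v^l(j-1,s)\le v^l(j-2,s)\le Cn^{-\kappa}\,.
\end{equation}
By Lemma~\ref{lemrestart} the same bound holds for $\bar p(j-1,s)$ and
$\bar p(j-2,s)$ on $[t_2,t^+]$, and (\ref{varS}) yields on this interval
\begin{equation}
\label{smallvar}
\var\bar I(j-1,s)\le CTn^{-1-\kappa}\,.
\end{equation}
Moreover $\dot v^l(j-1)\le d\,v^l(j-2)$, so that
$0\le\dot\lambda\le Cn^{1-\kappa}$ on $[0,t^+]$. As $\lambda(0)=0$ we have
$\lambda(t)^2=2\int_0^t\lambda\dot\lambda\le Cn^{1-\kappa}\log n$, and
therefore
\begin{equation}
\label{modulus}
\theta_j(t^+)-\theta_j(t^-)
\le2\Delta\bigl(\lambda(t)+Cn^{1-\kappa}\Delta\bigr)\le Cn^{-\kappa/5}\,.
\end{equation}

\smallskip\noindent
{\em Step 2: the mean rate of arrival at the last levels.}
Balls land in bins of load at least $j-1$ at rate
$V(s)=n\Lambda_{j-1}(I(s))$. Its mean $\beta(s)=\EE(V(s))$ is nondecreasing
and at most $n$. Let $s$ be in $[t_2,t^+]$ and $z_i=p_i(j-1,s)-v_i(j-1,s)$.
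For each $a$ we choose some $a'\ne a$. Replacing the factors one at a time
and using (\ref{small}), (\ref{hyp}) and Lemma~\ref{lemrestart},
\[
\bigl|\Lambda_{j-1}(p)-\Lambda_{j-1}(v)\bigr|
\le\sum_a\EE_\mu\Bigl(|z_{J_a}|\bigl(Cn^{-\kappa}+|z_{J_{a'}}|\bigr)\Bigr)
\le Cn^{-\kappa}\,\frac Tn+C\,\frac{T^2}{n^2}\,.
\]
Together with (\ref{decor}) and (\ref{smallvar}) this gives
\begin{equation}
\label{mean}
|\beta(s)-\lambda(s)|\le CTn^{-\kappa}\,.
\end{equation}
Since $t^+-t_2\le3T+1$, we deduce using (\ref{modulus}) that
$\int_{t_2}^{t^+}(1+\beta)\le CT$.

\smallskip\noindent
{\em Step 3: the fluctuations of this rate.}
An inserted ball adds at most one bin to the set of bins of load at least
$j-1$. A choice vector which then falls within this set, and did not before,
has one coordinate at the new bin and another in the enlarged set. By
(\ref{hyp}) and Step~1,
\[
0\le\nabla V\le dK\bigl(\bar I(j-1)+1/n\bigr)
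\le Cn^{-\kappa}+C\,\bigl|\bar I(j-1)-\bar p(j-1)\bigr|\,.
\]
If $0\le w\le a+b$ then $w^2\le2aw+b^2$. Hence (\ref{poincare}) and
(\ref{smallvar}) yield
\[
\var V(s)\le CTn^{-\kappa}\dot\beta(s)+CT^2n^{-\kappa}\,.
\]
By the Cauchy--Schwarz inequality and Step~2,
\[
\int_{t_2}^{t^+}\dot\beta^{1/2}
\le\biggl(\int_{t_2}^{t^+}\frac{\dot\beta}{1+\beta}\biggr)^{1/2}
\biggl(\int_{t_2}^{t^+}(1+\beta)\biggr)^{1/2}
\le C\bigl(T\log(1+n)\bigr)^{1/2}\le CT\,.
\]
Combining this with (\ref{mean}) we obtain
\begin{equation}
\label{intensity}
\int_{t_2}^{t^+}\EE|V(s)-\lambda(s)|\,ds\le CT^2n^{-\kappa/2}\,.
\end{equation}

\smallskip\noindent
{\em Step 4: conclusion.}
Let $g(s)=\PP(\max_iY_i(s)<j)$. If $t\le3T$ then $g(t_2)=1$ and
$\theta_j(t_2)=0$. Otherwise $j-t_2\ge T$, and (\ref{tails}) and $\eta A\ge2$
yield
\[
1-g(t_2)\le n\bar p(j,t_2)\le C/n\,,
\qquad
\theta_j(t_2)\le C/n\,.
\]
We have $\dot g(s)=-\EE(V(s)\One_{\max_iY_i(s)<j})$, hence
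$|\dot g+\lambda g|\le\EE|V-\lambda|$. By (\ref{intensity}) and
(\ref{modulus}),
\[
\bigl|g(t^\pm)-\e^{-\theta_j(t)}\bigr|\le Cn^{-\kappa/5}\,.
\]
By the Chebyshev inequality, the number of balls is at most $m$ in $Y(t^-)$
and at least $m$ in $Y(t^+)$, except with probability
$CT/(n\Delta^2)=CTn^{-\kappa/2}$. In that case $Y(t^-)\le X(m)\le Y(t^+)$.
This gives the bound conditionally on a good $x$, and $x$ is good with
probability at least $1-C/n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmax} and of Corollary~\ref{cormax}~(a) and (b)}

Let $t=m/n\ge1$ and $j_0=\lceil\max\{3,t\}\rceil$. For $j\ge j_0$ we set
$w=n\bar v(j,t)$. Lemma~\ref{lemtail}~(d) yields
\[
0\le\e^{-w}-\e^{-\theta_j(t)}\le Cn^{-1/2}w^{3/2}\e^{-w}\le Cn^{-1/2}\,,
\]
and Lemma~\ref{lempoisson} applies. For $j<j_0$, both terms in
Theorem~\ref{thmax} are bounded by their values at $j_0$. These are
$O(n^{-c})$ because $\bar v(j_0,t)\ge c$ by Lemma~\ref{lemtail}~(b). The
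theorem is proved.

The same lower bound shows that $k^*>j_0$ for large $n$. We have
$n\bar v(k^*-1,t)>n^{1/6}$ by definition, and
$n\bar v(k^*+1,t)\le Cn^{-1/4}$ by Lemma~\ref{lemtail}~(d). Thus (a) follows
from the theorem. Neither $k^*$ nor $\bar v$ depends on $\mu$, so (b) follows
from (a) and the theorem for $j=k^*$.

\section{The travelling wave}
\label{wave}

\subsection{Proof of Theorem~\ref{thwave}~(a) and (b) (existence of the wave)}

The shifted sequence $y(q+1,t+h)$ solves the same differential equations as
$y(q,t)$. For any $n$ and independent choices, it defines an array $u(t)$ in
$\cU$ with $\dot u=F(u)$, and $\cM_t(u(t))\le C$ by Lemma~\ref{lemexp}~(b).
Since $h\sum_{q\ge D}y(q,t)=t$, the array $u(t)-v(t)$ is centered.
Theorem~\ref{thstab} yields
\[
|y(q+1,t+h)-y(q,t)|\le C\e^{-\gamma t}\,.
\]
Hence $y(q+r,t+rh)$ converges as $r\to\infty$, and the limit depends only on
$qh-t$. We call it $\Phi(qh-t)$, and (a) follows by summation.

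The function $\Phi$ is Lipschitz, and has limits $1$ at $-\infty$ and $0$ at
$+\infty$ by (\ref{tails}). Let ${\cal P}(x)=\Phi(x)^d$ for Greedy and
${\cal P}(x)=\prod_{a=0}^{d-1}\Phi(x-ah)$ for Left. Passing to the limit in
the integrated form of (\ref{ode}) shows that $\Phi$ is $C^1$, with
$-\Phi'(x)=D({\cal P}(x-h)-{\cal P}(x))$. Integration over $[x,\infty)$ gives
(b). By (\ref{birth}) and Lemma~\ref{lemtail}~(b) and (c), $\dot y(q,t)$ is
bounded below when $qh-t$ is bounded and $t$ is large. Hence $\Phi$ is
strictly decreasing.

\subsection{Proof of Theorem~\ref{thwave}~(c) and (d) (the tail of the wave)}

Let $L=-\log\Phi$, and let $\cA f(x)=d\,f(x-1)$ for Greedy and
$\cA f(x)=\sum_{a=1}^df(x-ah)$ for Left. The operator $\cA$ is positive,
fixes $x\mapsto\varrho^x$, and $\cA f(x)$ involves only values of $f$ on
$[x-1,x-h]$. The equation in (b) reads
\begin{equation}
\label{logeq}
\e^{-L(x)}=\frac1h\int_x^{x+h}\e^{-\cA L(z)}\,dz\,.
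\end{equation}

Fix $\varepsilon>0$ and let $G=L(\cdot+\varepsilon)-L$, which is continuous
and positive. Choose $c_\varepsilon>0$ such that
$G(x)>c_\varepsilon\varrho^x$ on $[-1,0]$. If equality occurred for a first
$x>0$, then $\cA G(z)\ge c_\varepsilon\varrho^z>c_\varepsilon\varrho^x$ for
$z$ in $(x,x+h]$. Comparing (\ref{logeq}) at $x$ and at $x+\varepsilon$ would
give $G(x)>c_\varepsilon\varrho^x$, a contradiction. Hence
\begin{equation}
\label{steep}
L(x+\varepsilon)-L(x)\ge c_\varepsilon\varrho^x\,,\qquad x\ge0\,,
\end{equation}
which proves (c).

Since $L$ is increasing, (\ref{logeq}) also yields, for
$0<\varepsilon\le h$,
\begin{equation}
\label{recur}
\cA L(x)\le L(x)\le\cA L(x+\varepsilon)+\log(h/\varepsilon)\,.
\end{equation}
Let $x_0=0$ and $x_r=x_{r-1}+h-h2^{-r}$, so that $x_r\ge(r-1)h$, and let
$B_r$ be the supremum of $\varrho^{-x}L(x)$ on $[-1,x_r]$. The upper bound in
(\ref{recur}) with $\varepsilon=h2^{-r}$ gives
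\[
B_r\le\varrho^{h2^{-r}}B_{r-1}+r\varrho^{-(r-2)h}\,,
\]
hence $\varrho^{-x}L(x)$ is bounded on $\RR_+$.

For fixed $x$ the sequence $g_r=\varrho^{-rh}L(x+rh)$, $r\ge0$, is thus
bounded. By the lower bound in (\ref{recur}), $g_r$ is at least a fixed
convex combination of $g_{r-1},\dots,g_{r-D}$ with positive weights. The
minimum $m_r$ of these $D$ terms is then nondecreasing in $r$, and
$m_{r+D+1}\ge m_r+c(g_r-m_r)$ with $g_r\ge m_r$. Therefore $g_r$ converges to
some $\Theta(x)$.

We have $\Theta(x+h)=\varrho^h\Theta(x)$, and $\Theta$ is positive and
strictly increasing by (\ref{steep}). Its generalized inverse $\Theta^{-1}$
is thus continuous on $(0,\infty)$, and
$\omega(s)=\Theta^{-1}(\varrho^s)-s$ is continuous and $h$-periodic. The
inverses $z\mapsto L^{-1}(\varrho^{rh}z)-rh$ of the functions
$x\mapsto\varrho^{-rh}L(x+rh)$ converge pointwise to $\Theta^{-1}$. The
convergence is uniform on $[1,\varrho^h]$, since they are monotone and the
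limit is continuous. This means that $L^{-1}(\varrho^s)=s+\omega(s)+o(1)$ as
$s\to\infty$. We take $s=\ell_n$, for which $\varrho^s=\log n$, and obtain
(d).

\subsection{Proof of Corollary~\ref{cormax}~(c)}

Let $t=m/n\ge2\gamma^{-1}\log n$. Theorem~\ref{thwave}~(a) yields
\[
h\,n\Phi(j-t)-C/n\le n\bar v(j,t)\le n\Phi(j-t)+C/n\,.
\]
By Theorem~\ref{thwave}~(c) we have $n\Phi(\xi_n-\varepsilon)\to\infty$ and
$n\Phi(\xi_n+\varepsilon)\to0$. We conclude by applying Theorem~\ref{thmax}
with $j=\lfloor t+\xi_n-\varepsilon\rfloor$ and with
$j=\lfloor t+\xi_n+\varepsilon\rfloor+1$.

\end{document}
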